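\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Hilbert functions of monomial curves in four-space]
{Hilbert functions of monomial curves in four-space: roots and splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the local ring of a Gorenstein monomial curve in $\mathbb{A}^4$.
A problem of Rossi asks whether the Hilbert function of $R$ is non-decreasing.
We show that it is for all the complete intersections
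$x_2^a=x_1^b$, $x_3^q=x_1^{u_1}x_2^{u_2}$, $x_4^r=x_1^{v_1}x_2^{v_2}$,
with no inequalities on the exponents and no hypothesis on the tangent cone.
For any curve obtained by adjoining one root to a monomial space curve, we show
that past an explicit degree a decrease can occur only in short windows following
the degrees of the equations of the tangent cone. The proofs split one variable
into two, so as to remove the common factor of the equations of low degree.
Rossi's problem for the remaining monomial curves in $\mathbb{A}^4$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\langle n_1,\ldots,n_e\rangle$ be a numerical semigroup with $e$ minimal
generators, listed in any order, and let $(R,\mathfrak m)$ be the local ring
$k[[t^{n_1},\ldots,t^{n_e}]]$. The \emph{order} of $s\in S$, denoted $\ord(s)$, is
the largest length $\sum p_i$ of a factorization $s=\sum p_in_i$ with $p\in\NN^e$.
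The Hilbert function of $R$ is
\[H_S(n)=\dim_k\mathfrak m^n/\mathfrak m^{n+1}=\#\{s\in S\mid \ord(s)=n\}.\]
We write $\Delta H_S(n)=H_S(n)-H_S(n-1)$. If the tangent cone
$\bigoplus\mathfrak m^n/\mathfrak m^{n+1}$ is Cohen--Macaulay, then
$\Delta H_S\geq0$. In general $H_S$ can decrease, as Herzog and Waldi \cite{HW} showed.

Sally \cite{Sal} conjectured that the Hilbert function of a one-dimensional
Cohen--Macaulay ring of small embedding dimension is non-decreasing. Elias \cite{E}
proved this for equicharacteristic rings of embedding dimension three, while Gupta and
Roberts \cite{GR} found a non-monomial counterexample of embedding dimension four.
Rossi \cite{R} posed the problem for Gorenstein rings. Oneto, Strazzanti, and
Tamone \cite{OST} answered it negatively with monomial curves of large embedding
dimension. Our subject is the first open case for monomial curves, $e=4$.

Several families with $e=4$ have been treated. Arslan and Mete \cite{AM}, and Arslan,
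Katsabekis, and Nalbandiyan \cite{AKN}, handle Gorenstein curves that are not complete
intersections, under inequalities on the exponents of their equations. Cortadellas,
Jafari, and Zarzuela \cite{CJZ} handle Buchsbaum tangent cones, and \c{S}ahin \cite{Sah}
handles a class of pseudo-symmetric semigroups. Complete intersections have been
studied through gluing, and we need the following case of that construction.

\begin{defin}
Let $e=4$ and $r=\gcd(n_1,n_2,n_3)$. We call $n_4$ a \emph{root of index $r$} if
$rn_4\in\langle n_1,n_2,n_3\rangle$. The same terminology applies to the other generators.
\end{defin}

Arslan, Mete, and \c{S}ahin \cite{AMS} proved that adjoining a root preserves
monotonicity when the extension is \emph{nice}, that is, when $rn_4$ has a
factorization in $n_1,n_2,n_3$ of length at least $r$. Jafari and Zarzuela \cite{JZ}
extended their results to what they call specific gluings. These two papers are the
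closest to ours. Our first result needs no condition on the gluings.

\begin{thm}\label{thm: two}
Let $a,b$ be coprime positive integers, let $u,v\in\langle a,b\rangle$, and let $q,r$
be positive integers such that $qra,\ qrb,\ ru,\ qv$ minimally generate a numerical
semigroup $S$. Then $H_S$ is non-decreasing.
\end{thm}

These are the complete intersections displayed in the abstract, obtained by adjoining
two independent roots to a plane monomial curve. When there is only one root we obtain
less. The next result applies to every four-generated telescopic semigroup, and also
to semigroups that are not symmetric.

\begin{thm}\label{thm: one}
Suppose that $e=4$, that $n_4$ is a root of index $r$, and that $n_2>n_1,n_3$. Let $d$
be the least length of a factorization of $rn_4$ in $n_1,n_2,n_3$, and let $c$ be the
least positive integer with $cn_2\in\langle n_1,n_3\rangle$. Let $e_1,\ldots,e_\mu$ be
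the degrees of the minimal equations of the tangent cone. Then for all
$n\geq d+\max\{c,d\}-2$,
\[\Delta H_S(n)\ \geq\ -\sum_{n-d+3\leq e_i\leq n}\binom{n-e_i+2}{2}.\]
In particular, $\Delta H_S(n)\geq0$ if no $e_i$ lies between $n-d+3$ and $n$.
\end{thm}

These results fall short of a solution of Rossi's problem for all monomial curves in
$\mathbb{A}^4$. We do not know whether the sum in Theorem \ref{thm: one} can be
replaced by zero, and we say nothing about semigroups without a root.

\begin{ex}\label{ex: intro}
Theorem \ref{thm: two} applies to $S=\langle 630,910,637,650\rangle$, whose equations are
\[x_2^9=x_1^{13},\qquad x_2^7=x_3^{10},\qquad x_2^5=x_4^7.\]
Neither root gives a nice extension, and the tangent cone is not Cohen--Macaulay.
All equations of the tangent cone of degree at most $12$ are divisible by $x_2$.
Common factors of this kind are the main obstacle in the proof.
\end{ex}

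Here is the method. Up to sign, $\Delta H_S(n)$ is the Euler characteristic of a graded
piece of a Koszul complex on two elements of the extended Rees algebra, in the spirit of
Huneke's fundamental lemma \cite{Hu}. It would be non-negative if the zeroth homology
vanished, but a common factor such as $x_2$ prevents this. We write the exponent of
$x_2$, as a linear function on the lattice of relations, as a sum of two linear
functions that are extremal for the relations of low degree. We give each summand its own
variable and then specialize the two variables to different linear forms. This removes the
common factor. The deformation is analogous to Hartshorne's distraction of a monomial
ideal \cite{Ha}, and the splitting reverses the merging of variables used by Peeva and
Sturmfels \cite{PS}. It is not flat, but a root forces the error to vanish in low
degrees, and a second root gives the error the right sign.

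The paper is organized as follows. In \S2 we pass to a weighted grading and study the
fibers of the extended Rees algebra. In \S3 we carry out the splitting and prove the
basic inequality. We deduce Theorem \ref{thm: two} in \S4 and Theorem \ref{thm: one}
in \S5. In \S6 we return to Example \ref{ex: intro}.

\section{Preliminaries}

From now on $e=4$ and $n_4$ is a root of index $r$. Since $H_S$ does not depend on the
field, we take $k=\CC$. We set $[m]_t=1+t+\cdots+t^{m-1}$, and Hilbert functions are
zero in negative degrees. We use the following case of the theorem of Elias.

\begin{thm}[\cite{E}]\label{thm: elias}
A numerical semigroup with at most three generators has a non-decreasing Hilbert function.
\end{thm}

\subsection{A weighted grading}
Fix a positive divisor $q$ of $\gcd(n_1,n_2,n_4)$, and let $\bar S$ be the monoid
generated by $n_1,n_2,qn_3,rn_4$. For $p\in\ZZ^4$ put
\[|p|=p_1+p_2+qp_3+rp_4.\]
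For $s\in\bar S$, let $\nu(s)$ be the largest value of $|p|$ over the factorizations
$p\in\NN^4$ of $s$ in these four generators, and set
\[A(m)=\#\{s\in\bar S\mid \nu(s)<m\}.\]

\begin{lem}\label{lem: formula}
We have $\sum_nH_S(n)t^n=[q]_t[r]_t\sum_{s\in\bar S}t^{\nu(s)}$. Hence, with $N=n+1$,
\[\Delta H_S(n)=A(N)-A(N-q)-A(N-r)+A(N-q-r).\]
\end{lem}

\begin{proof}
As $\gcd(q,n_3)=\gcd(r,n_4)=1$, an element $s\in S$ determines the coefficient of $n_3$
modulo $q$, and that of $n_4$ modulo $r$, in all of its factorizations. So $s$ is uniquely
of the form $\bar s+in_3+jn_4$ with $\bar s\in\bar S$, $0\leq i<q$, and $0\leq j<r$, and
then $\ord(s)=\nu(\bar s)+i+j$. This gives the first formula. For the second, multiply by
$1-t$ and use $(1-t)^{-1}\sum t^{\nu(s)}=\sum A(n+1)t^n$.
\end{proof}

\begin{lem}[cf.\ \cite{AMS}]\label{lem: nice}
If $rn_4$ has a factorization in $n_1,n_2,n_3$ of length at least $r$, then $H_S$ is
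non-decreasing.
\end{lem}

\begin{proof}
Take $q=1$. The generator $rn_4$ is never needed to attain $\nu$, so $\nu$ is the order
function of $\langle n_1,n_2,n_3\rangle$. Apply Lemma \ref{lem: formula} and
Theorem \ref{thm: elias}.
\end{proof}

\subsection{Relations and fibers}
Let $\Lambda\subset\ZZ^4$ be the lattice of relations among $n_1,n_2,qn_3,rn_4$, and let
$\Lambda_0=\{\ell\in\Lambda\mid\ell_4=0\}$. We write $\ell=\ell^+-\ell^-$ for the
decomposition into positive and negative parts, and $\hat\ell=(\ell,|\ell|)\in\ZZ^5$. Let
\[P=k[x_1,x_2,x_3,x_4,T],\qquad \deg(x_1,x_2,x_3,x_4,T)=(1,1,q,r,-1).\]
Let $I\subset P$ be the lattice ideal of $\{\hat\ell\mid\ell\in\Lambda\}$. It is generated
by the binomials
\[f_\ell=x^{\ell^-}-T^{|\ell|}x^{\ell^+}\qquad(\ell\in\Lambda,\ |\ell|\geq0),\]
and $f_\ell$ is homogeneous of degree $|\ell^-|$. The ring $P/I$ is the extended Rees
algebra of the filtration defined by $\nu$. For an integer $D$ put
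\[\G_D=\{\ell\in\Lambda\setminus\{0\}\mid |\ell|\geq0,\ |\ell^-|\leq D\}.\]
This set is finite, since each element of $\bar S$ has finitely many factorizations.

Two points of $\NN^5$ lie in the same \emph{fiber} if they differ by some $\hat\ell$.
We give $p\in\NN^5$ the degree of the corresponding monomial of $P$. The fibers of
degree $m$ correspond to the elements $s\in\bar S$ with $\nu(s)\geq m$. A subset
$\mathcal B\subset\Lambda$ \emph{connects} a fiber if any two of its points are joined,
inside the fiber, by steps $\pm\hat\ell$ with $\ell\in\mathcal B$. If the $f_\ell$ with
$\ell\in\mathcal B$ generate $I$, then $\mathcal B$ connects every fiber
(Theorem 5.3 in \cite{St}).

For the rest of this section and in \S3, we fix a factorization of $rn_4$ in
$n_1,n_2,n_3$ of length $d$, and we assume $d<r$. It gives a relation $g\in\Lambda$ with
\[g^+=(0,0,0,1),\qquad |g^-|=d,\qquad |g|=r-d>0.\]

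\begin{lem}\label{lem: connect}
If $D\geq d$, then $\G_D\cup\Lambda_0$ connects every fiber of degree $m\leq D+d+1-r$.
\end{lem}

\begin{proof}
We have $g\in\G_D$. Subtracting $\hat g$ as often as possible, we move any point of the
fiber to a point $p$ with $p_4=0$ or $p_5<r-d$. Let $p$ and $p+\hat\ell$ be two distinct
such points, ordered so that $|\ell|\geq0$. If both have fourth coordinate zero, then
$\ell\in\Lambda_0$. Otherwise $p_5\leq r-d-1$, and
\[|\ell^-|\leq|(p_1,\ldots,p_4)|=m+p_5\leq D,\]
so $\ell\in\G_D$.
\end{proof}

\section{Splitting a variable}

Both theorems of the introduction rest on the following inequality.

\begin{thm}\label{thm: key}
Let $n$ and $D$ be integers, and write $\G=\G_D$. Suppose that
\begin{enumerate}
\item $D\geq d$ and $D\geq n-d$;
\item $\G\cap\Lambda_0$ contains a vector $\sigma$ such that $|\sigma|>0$ and
$x^{\sigma^-}$ is a power of $x_2$;
\item $\G$ contains a vector $\omega$ such that $|\omega|>0$ and $|\omega^-|\leq n+2-D$.
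\end{enumerate}
Then there are an integer $L\geq1$ and a finitely generated graded $P$-module $K$, with
finite-dimensional graded pieces, such that
\begin{enumerate}
\item[(a)] $K_m=0$ for all $m\leq n+1-r$;
\item[(b)] given binomials $f_\ell$ that generate $I$, the module $K$ is generated by
$L$ elements of degree $\deg f_\ell$ for each of these binomials with $\deg f_\ell>D$;
\item[(c)] $L\cdot\Delta H_S(n)\geq\dim K_{n+1}-\dim K_{n+1-q}$.
\end{enumerate}
In particular, if $q\geq r$, then $\Delta H_S(n)\geq0$.
\end{thm}

Throughout this section we assume (1)--(3) and put $N=n+1$.

\subsection{The two linear functions}

\begin{lem}\label{lem: rho}
There are linear functions $\rho',\rho'':\Lambda\to\QQ$ with
$\rho'(\ell)+\rho''(\ell)=\ell_2$, such that $\rho'(\ell)\rho''(\ell)\geq0$ for all
$\ell\in\G\cup\Lambda_0$, and such that one of the following holds.
\begin{enumerate}
\item[(i)] $\rho''=0$, and some $\ell\in\G$ has $\ell_2\geq0$.
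\item[(ii)] Every $\ell\in\G$ has $\ell_2<0$ and $|\ell|>0$, and each of $\rho',\rho''$
vanishes on some element of $\G$.
\end{enumerate}
\end{lem}

\begin{proof}
If some $\ell\in\G$ has $\ell_2\geq0$, take $\rho''=0$. Otherwise no $\ell\in\G$ has
$|\ell|=0$, since $-\ell$ would then lie in $\G$ too. Let $s_-$ and $s_+$ be the least and
greatest values of $\ell_4/(-\ell_2)$ on $\G$. The vectors $\sigma$ and $g$ show that
$s_-\leq0<s_+$. Put
\[\rho'(\ell)=\frac{s_+\ell_2+\ell_4}{s_+-s_-},\qquad
\rho''(\ell)=\frac{-s_-\ell_2-\ell_4}{s_+-s_-}.\]
Both functions are non-positive on $\G$, and they vanish where $s_+$ and $s_-$,
respectively, are attained. On $\Lambda_0$ both are non-negative multiples of $\ell_2$.
\end{proof}

We call $\ell$ \emph{compatible} if $\rho'(\ell)\rho''(\ell)\geq0$. Let $L$ be the least
positive integer with $L\rho'(\Lambda)\subseteq\ZZ$. In case (i) we have $L=1$.

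\subsection{The split module}
Because $\rho'$ need not be integer valued, the splitting produces a module with $L$
generators rather than a ring. Let
\[\tilde P=k[x_1,w',w'',x_3,x_4,T],\qquad\deg w'=\deg w''=1,\]
and identify $\tilde P/(w''-w')$ with $P$ by sending $w'$ and $w''$ to $x_2$.
Consider the group
\[\Gamma=\{(p_1,p',p'',p_3,p_4,p_5)\in\QQ^6\mid p_1,p_3,p_4,p_5,\ Lp',\ p'+p''\in\ZZ\},\]
and let $\pi:\Gamma\to\ZZ^5$ add the second and third coordinates. We embed $\Lambda$ in
$\Gamma$ by
\[\tilde\ell=(\ell_1,\rho'(\ell),\rho''(\ell),\ell_3,\ell_4,|\ell|),\]
so that $\pi(\tilde\ell)=\hat\ell$. Put $\varepsilon=(0,1,-1,0,0,0)$ and
\[\Gamma_+=\{p\in\Gamma\mid p_1,p',p_3,p_4,p_5\geq0,\ p''>-1\}
=\bigsqcup_{j=0}^{L-1}\Big(\frac jL\varepsilon+\NN^6\Big).\]
The span $F$ of $\Gamma_+$ in the group algebra $k[\Gamma]$ is a free $\tilde P$-module.
Its generators $\xi_0,\ldots,\xi_{L-1}$ correspond to the points $(j/L)\varepsilon$, and
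we give them degree zero. Let $U$ be the image of $F$ in $k[\Gamma/\Lambda]$, and let $V$
be its image in $k[\Gamma/(\Lambda+\ZZ\varepsilon)]$. These are graded modules on which
every variable is a nonzerodivisor. As $\pi(\varepsilon)=0$ and $\pi$ is injective on
$\Lambda$, the class of $\varepsilon$ in $\Gamma/\Lambda$ has infinite order. Therefore
$w''-w'$ is a nonzerodivisor on $U$. Set $\bar U=U/(w''-w')U$, and define $K$ by the exact
sequence of finitely generated graded $P$-modules
\begin{equation}\label{eq: ses}
0\to K\to\bar U\to V\to0.
\end{equation}

We describe these modules explicitly. Say that a point of $(j/L)\varepsilon+\NN^6$ has
\emph{class} $j\in\ZZ/L$. Every $p\in\NN^5$ has lifts to $\Gamma_+$ in every class, and the
lifts in class $j$ give a single basis element $[p,j]$ of $F/(w''-w')F=P^L$. The module
$V$ is the quotient of $P^L$ by the identifications
\begin{equation}\label{eq: ident}
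[p,j]=[p+\hat\ell,\ j+L\rho'(\ell)]\qquad(\ell\in\Lambda;\ \ p,\,p+\hat\ell\in\NN^5).
\end{equation}
So $V$ has $L$ basis elements for each fiber, and for all $M\geq0$
\begin{equation}\label{eq: dimV}
\dim(V/T^MV)_m=L\,\big(A(m+M)-A(m)\big).
\end{equation}

\begin{lem}\label{lem: lift}
Let $\ell$ be compatible, let $p,\,p+\hat\ell\in\NN^5$, and let $j\in\ZZ/L$. Then $p$ has a
lift $\tilde p\in\Gamma_+$ of class $j$ with $\tilde p+\tilde\ell\in\Gamma_+$. In
particular, \eqref{eq: ident} holds in $\bar U$ for compatible $\ell$.
\end{lem}

\begin{proof}
If $\rho'(\ell),\rho''(\ell)\geq0$, any lift of class $j$ will do. If both are
non-positive, lift $p+\hat\ell$ in class $j+L\rho'(\ell)$ and subtract $\tilde\ell$.
\end{proof}

\begin{lem}\label{lem: K}
The module $K$ satisfies (a) and (b) of Theorem \ref{thm: key}. It is killed by a power
of $T$, and its graded pieces are finite-dimensional.
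\end{lem}

\begin{proof}
By (1) and Lemma \ref{lem: connect}, the compatible vectors connect every fiber of degree
at most $N-r$. In these degrees all the identifications \eqref{eq: ident} therefore hold in
$\bar U$, which gives (a).

If the binomials $f_\ell$ with $\ell\in\mathcal B$ generate $I$, then $\mathcal B$ connects
every fiber. So $K$ is generated by the elements
\[[\hat\ell^-,j]-[\hat\ell^+,\,j+L\rho'(\ell)]\qquad(\ell\in\mathcal B,\ j\in\ZZ/L).\]
Those of degree at most $D$ vanish by Lemma \ref{lem: lift}, which gives (b).

Since $\deg T=-1$, (a) shows that a power of $T$ kills each generator of $K$. The last
assertion follows because the other variables have positive degree.
\end{proof}

\subsection{Two specializations}
For $z=(z_0,z_1,z_2)\in k^3$, let $\theta(z)$ be the sequence
\[\theta_0=w''-w'-z_0x_1,\qquad\theta_1=x_3-z_1x_1^q,\qquad\theta_2=x_4-z_2x_1^r.\]
For $M\geq1$, let $C_M(z)$ be the degree $N$ part of the Koszul complex of $\theta(z)$ on
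$U/T^MU$. Its terms are finite-dimensional and independent of $z$, and its differentials
depend polynomially on $z$. In particular its Euler characteristic $\chi_M$ is independent
of $z$.

\begin{lem}\label{lem: general}
There is a point $z$ such that $H_0(C_M(z))=0$ for all $M$.
\end{lem}

\begin{proof}
Take $z_0=1$ and $z_1,z_2$ general. Then $B=\tilde P/(T,\theta(z))=k[x_1,w']$. In $B$ we
have $w''=w'+x_1$, while $x_3$ and $x_4$ are nonzero multiples of powers of $x_1$. Filtering
by powers of $T$, we see that it is enough to show that $U\otimes B$ vanishes in all
degrees at least $N$. Let $\mathfrak a_j\subseteq B$ be the annihilator of the image
of $\xi_j$.

Let $\ell\in\G$ with $|\ell|>0$. Lemma \ref{lem: lift}, applied to $p=(\ell^-,0)$, gives a
monomial $m_{\ell,j}\in\tilde P$ that specializes to $x^{\ell^-}$ and satisfies
$m_{\ell,j}\xi_j\in TU$. Its image in $B$ is a nonzero form of degree $|\ell^-|\leq D$
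in $\mathfrak a_j$.

We claim that the forms of degree at most $D$ in $\mathfrak a_j$ have no common zero on
$\mathbb P^1$. The monomial $m_{\sigma,j}$ involves only $w'$ and $w''$, so a common zero
would satisfy $w'=0$ or $w''=0$.

Suppose we are in case (ii). For $\ell\in\G$ the point $\hat\ell^+$ has second coordinate
zero, so its lifts satisfy $0\leq p'<1$ and $-1<p''\leq0$. Subtracting $\tilde\ell$, we
find that $m_{\ell,j}$ does not involve $w'$ if $\rho'(\ell)=0$, and does not involve $w''$
if $\rho''(\ell)=0$. Vectors of both kinds exist. The first gives a form that is nonzero at
$w'=0$, and the second gives a form that is nonzero at $w''=0$.

Suppose we are in case (i). Then $L=1$ and all lifts may be chosen without $w''$, so only
the point $w'=0$ has to be excluded. Choose $\ell\in\G$ with $\ell_2\geq0$. If $|\ell|>0$,
then $\mathfrak a_0$ contains $x_1^{|\ell^-|}$. If $|\ell|=0$, then $\mathfrak a_0$
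contains the image of $x^{\ell^-}-x^{\ell^+}$ under $x_2\mapsto w'$. This form is nonzero at
$w'=0$ when $\ell_2>0$. When $\ell_2=0$ it is a multiple of a power of $x_1$, and the
coefficient is nonzero because $(\ell_3,\ell_4)\neq(0,0)$ and $z_1,z_2$ are general.
The claim is proved.

It follows that $\mathfrak a_j$ contains a form of degree $D$ that is coprime to the image
of $m_{\omega,j}$. These two binary forms generate all forms of degree at least
$D+|\omega^-|-1$, and this number is at most $N$ by (3).
\end{proof}

\begin{lem}\label{lem: special}
For $M\gg0$ we have $H_2(C_M(0,1,0))=0$ and
\[\chi_M=\dim K_N-\dim K_{N-q}-L\cdot\Delta H_S(n).\]
\end{lem}

\begin{proof}
Here $\theta_0=w''-w'$, $\theta_1=x_3-x_1^q$, and $\theta_2=x_4$. Since $T^M$ and $\theta_0$
are each nonzerodivisors on $U$,
\[H_i(C_M(0,1,0))\cong H_i(T^M,\theta_0,\theta_1,\theta_2;U)_N
\cong H_i(T^M,\theta_1,\theta_2;\bar U)_N.\]
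We compute the last groups from \eqref{eq: ses}.

As $n_1\neq n_3$, there is a relation $\tau\in\Lambda_0$ supported on the first and third
coordinates with $|\tau|>0$. By Lemma \ref{lem: lift}, $\bar U/T\bar U$ is killed by
$x^{\tau^-}$, which is a power of $x_1$ or of $x_3$, and by $x^{\sigma^-}$, which is a power
of $x_2$. So the support of $\bar U$ meets the zero set of $T,\theta_1,\theta_2$ only at the
origin. This gives the following fact.
\begin{quote}
$(*)$ A finitely generated graded $P$-module that is supported in the support of $\bar U$,
and is killed by $\theta_1$, $\theta_2$, and a power of $T$, has finite length.
\end{quote}

First consider $V$. Since $T$ is a nonzerodivisor on $V$, equation \eqref{eq: dimV} and
Lemma \ref{lem: formula} show that $H_\bullet(T^M,\theta_1,\theta_2;V)_N$ has Euler
characteristic
\[L\big(\Delta H_S(n+M)-\Delta H_S(n)\big).\]
This equals $-L\cdot\Delta H_S(n)$ for $M\gg0$, because $H_S$ is eventually constant. Since
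$x_4$ is also a nonzerodivisor, $H_2(T^M,\theta_1,\theta_2;V)_N$ consists of the elements of
$(V/x_4V)_{N+M-q}$ killed by $T^M$ and $\theta_1$. The elements of $V/x_4V$ killed by
$\theta_1$ and some power of $T$ form a module of finite length by $(*)$. So this $H_2$
vanishes for $M\gg0$.

Next consider $K$. For $M\gg0$ the element $T^M$ acts as zero, so
\[H_i(T^M,\theta_1,\theta_2;K)_N\cong
H_i(\theta_1,\theta_2;K)_N\oplus H_{i-1}(\theta_1,\theta_2;K)_{N+M}.\]
The second summand vanishes for $M\gg0$ by $(*)$. By Lemma \ref{lem: K} we have
$K_{N-r}=K_{N-q-r}=0$, so the first summand is the homology of the two-term complex
$K_{N-q}\to K_N$. Thus $H_2=0$ and the Euler characteristic is $\dim K_N-\dim K_{N-q}$.

The long exact sequence associated to \eqref{eq: ses} now gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: key}]
By Lemma \ref{lem: K} only (c) remains. Fix $M$ as in Lemma \ref{lem: special}. Each of the
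conditions $H_0(C_M(z))=0$ and $H_2(C_M(z))=0$ defines a Zariski open subset of $k^3$.
These sets are nonempty by Lemmas \ref{lem: general} and \ref{lem: special}, so they have a
common point $z$. At that point
\[\chi_M=-\dim H_1(C_M(z))-\dim H_3(C_M(z))\leq0.\]
Together with Lemma \ref{lem: special} this gives (c). If $q\geq r$, then $K_{N-q}=0$
by (a), and so $\Delta H_S(n)\geq0$.
\end{proof}

\section{Semigroups with two roots}

In this section $(n_1,n_2,n_3,n_4)=(qra,qrb,ru,qv)$ as in Theorem \ref{thm: two}. The
generators have no common factor, so $\gcd(q,u)=\gcd(r,v)=1$. Hence $n_3$ and $n_4$ are
roots of indices $q$ and $r$. By symmetry we may assume that $a<b$ and $r\leq q$.

We use the notation of \S2 with this $q$. Dividing by $qr$, we identify $\bar S$ with
$\langle a,b\rangle$; its four generators become $a,b,u,v$. Choose factorizations
$\bu,\bv\in\NN^2$ of $u$ and $v$ in $a,b$, of lengths $d'$ and $d$. By Lemma \ref{lem: nice},
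applied to either root, we may assume that
\[d'<q\qquad\text{and}\qquad d<r.\]
Put $W=\min\{d,d'\}$ and $N=n+1$. Theorem \ref{thm: key} will cover all large $n$, and the
next two lemmas cover the rest.

\begin{lem}\label{lem: low1}
If $n<q+d$, then $\Delta H_S(n)\geq0$.
\end{lem}

\begin{proof}
Define $\nu'$ and $A'$ in the same way as $\nu$ and $A$, but using only the generators
$a,b,u$. As in Lemma \ref{lem: formula}, the Hilbert function of
$S'=\langle qa,qb,u\rangle$ is
\[H_{S'}(m)=A'(m+1)-A'(m+1-q).\]
Suppose that $\nu'(s)<m\leq\nu(s)$. Then $s-v\in\bar S$, with $\nu(s-v)\geq m-r$ and
$\nu'(s-v)<m-d$. Since $\nu'\leq\nu$ and $d<r$, the set counted by $A(m-r)$ is contained in
the set counted by $A'(m-d)$. Therefore
\[0\leq A'(m)-A(m)\leq A'(m-d)-A(m-r).\]
Thus $A(m)-A(m-r)\geq A'(m)-A'(m-d)$. Equality holds for $m\leq d$, where the right-hand
side of the display is zero. We use the inequality for $m=N$ and the equality for $m=N-q$.
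Lemma \ref{lem: formula} gives
\[\Delta H_S(n)\geq H_{S'}(n)-H_{S'}(n-d),\]
which is non-negative by Theorem \ref{thm: elias}.
\end{proof}

\begin{lem}\label{lem: low2}
If $n\geq q+d$ and $a>n+2-W$, then $\Delta H_S(n)\geq0$.
\end{lem}

\begin{proof}
We compare with the count obtained by ignoring the relation between $a$ and $b$. For
$p\in\NN^2$ write $|p|=p_1+p_2$, and put
\[\nu^*(p)=\max\{|p-i\bu-j\bv|+iq+jr\mid i,j\in\NN,\ p\geq i\bu+j\bv\}.\]
Let $A^*(m)=\#\{p\in\NN^2\mid\nu^*(p)<m\}$. We have $\nu^*(p)\geq|p|$, and $\nu(s)$ is the
maximum of $\nu^*$ over the factorizations of $s$ in $a,b$. If $p_1<b$ and $p_2<a$, then $p$
is the only factorization of $p_1a+p_2b$. Hence $A^*(m)=A(m)$ for $m\leq a$. For $m>a$,
counting the points with $|p|<m$ and either $p_2\geq a$ or $p_1\geq b\geq a+1$ gives
\[A^*(m)-A(m)\leq\binom{m-a+1}{2}+\binom{m-a}{2}=(m-a)^2.\]
Our hypothesis gives $N-a<W<r\leq q$. By Lemma \ref{lem: formula},
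\begin{equation}\label{eq: star}
\Delta H_S(n)\geq A^*(N)-A^*(N-q)-A^*(N-r)+A^*(N-q-r)-W^2.
\end{equation}

For $p\in\NN^2$ and $i,j\in\{0,1\}$ with $p\geq i\bu+j\bv$, put
$\nu_{ij}=\nu^*(p-i\bu-j\bv)+iq+jr$. Let $\eta(p)$ be the sum of $(-1)^{i+j}$ over these
pairs $(i,j)$, and let $\phi(p)$ be the same sum restricted to the pairs with $\nu_{ij}<N$.
The alternating sum of values of $A^*$ in \eqref{eq: star} equals $\sum_p\phi(p)$. Since
$\nu_{ij}\geq|p|$, we have $\phi(p)=0$ for $|p|\geq N$.

We claim that $\phi(p)\geq\eta(p)$ for $|p|<N$. If neither $p\geq\bu$ nor $p\geq\bv$, then
$\nu_{00}=|p|$ and both sides equal $1$. If exactly one of these inequalities holds, then
the two numbers $\nu_{ij}$ that are defined are equal, and both sides are $0$. If both
hold, then $\nu_{00}=\max\{\nu_{10},\nu_{01}\}$. The pairs other than $(1,1)$ then
contribute $-1$ to $\phi(p)$ if $\min\{\nu_{10},\nu_{01}\}<N$, and $0$ otherwise. If
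$\nu_{11}$ is undefined, this gives $\phi(p)\geq-1=\eta(p)$. If it is defined, then
$\nu_{11}\leq\min\{\nu_{10},\nu_{01}\}$, and so $\phi(p)\geq0=\eta(p)$. This proves the claim.

Finally, $\sum_p\eta(p)t^{|p|}=[d']_t[d]_t$, a polynomial of degree less than $q+d\leq n$.
So $\sum_p\phi(p)\geq d'd\geq W^2$, and \eqref{eq: star} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: two}]
Put $D=n+2-W$. By the two lemmas we may assume that $n\geq q+d$ and $a\leq D$. We check the
hypotheses of Theorem \ref{thm: key} for $g=(-\bv,0,1)$. We have $D\geq n-d$ because
$W\leq d$, and $D\geq n-q\geq d$ because $W<q$. So (1) holds. For (2), take
$\sigma=(b,-a,0,0)$. For (3), let $\omega$ be whichever of $(-\bu,1,0)$ and $(-\bv,0,1)$ has
$|\omega^-|=W$; it lies in $\G_D$ because $W\leq d\leq D$. Since $q\geq r$, we conclude that
$\Delta H_S(n)\geq0$.
\end{proof}

\section{Semigroups with one root}

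Without a second root we take $q=1$, and we estimate the term $K_n$ in
Theorem \ref{thm: key} from the generators of $K$.

\begin{proof}[Proof of Theorem \ref{thm: one}]
By Lemma \ref{lem: nice} we may assume that $d<r$. Take $q=1$ and $D=n+2-d$, so that
$D\geq\max\{c,d\}$. Let $\sigma\in\Lambda_0$ come from a factorization of $cn_2$ in $n_1,n_3$,
with $x^{\sigma^-}=x_2^c$. Then $|\sigma|>0$ because $n_2>n_1,n_3$. With $\omega=g$, the
hypotheses of Theorem \ref{thm: key} hold.

The ideal $I$ is homogeneous for the $\ZZ^2$-grading that records both the element of
$\bar S$ and the degree. This grading is positive, and $T$ is a nonzerodivisor on $P/I$. So
the minimal generators of $I$, which may be taken of the form $f_\ell$, have the same degrees
as those of $(I,T)/(T)$. Substituting $x_4^r$ for $x_4$ is a flat extension that carries the
latter ideal to the ideal of the tangent cone. These degrees are therefore
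$e_1,\ldots,e_\mu$.

By (a) we have $x_4K_{n-r}=0$. By (b), the space $(K/TK)_n$ is then spanned by the products of
monomials in $x_1,x_2,x_3$ with $L$ generators of degree $e_i$ for each $i$ with
$D<e_i\leq n$. Hence
\[\dim K_n-\dim K_{n+1}\leq\dim(K/TK)_n\leq L\sum_{D<e_i\leq n}\binom{n-e_i+2}{2}.\]
The result now follows from (c).
\end{proof}

\begin{rmk}
The only loss in this argument comes from the equations of degree between $n-d+3$ and $n$.
Their degree is too high for them to be used in Lemma \ref{lem: general}, so the splitting
need not be compatible with them, yet they contribute to $K_n$. A second root of index
$q\geq r$ replaces $K_n$ by $K_{n+1-q}=0$.
\end{rmk}

\section{An illustrative example}

We finish with the semigroup $S=\langle630,910,637,650\rangle$ of Example \ref{ex: intro}.
Here $(a,b,u,v)=(9,13,91,65)$, $(q,r)=(10,7)$, and $(d',d)=(7,5)$. The lattice $\Lambda$
has the basis
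\[\sigma=(13,-9,0,0),\qquad g'=(0,-7,1,0),\qquad g=(0,-5,0,1),\]
with $|\sigma|=4$, $|g'|=3$, and $|g|=2$.

\begin{ex}
We first compute the Hilbert series. Each element of $\bar S$ is uniquely $9i+13j$ with
$0\leq i<13$, and $\nu(9i+13j)=i+j+\gamma(j)$, where
\[\gamma(j)=\max\{4k_0+3k_1+2k_2\mid (k_0,k_1,k_2)\in\NN^3,\ 9k_0+7k_1+5k_2\leq j\}.\]
One checks that $\gamma(j+9)=\gamma(j)+4$, except that $\gamma(j+9)=\gamma(j)+5$ for $j=3,4$.
By Lemma \ref{lem: formula},
\[\sum_n\Delta H_S(n)t^n=[10]_t[7]_t\big([5]_t+t^7+t^8+t^{10}+t^{11}-t^{16}+t^{18}\big).\]
The last factor has a negative coefficient. The tangent cone is not Cohen--Macaulay, since
$n_1$ is the multiplicity, $\ord(3n_2)=3$, and $\ord(3n_2+13n_1)=17$.
\end{ex}

\begin{ex}
Now take $n=15$, the first degree not covered by Lemma \ref{lem: low1}. Then $D=12$ and
\[\G_{12}=\{g,\ 2g,\ g',\ g+g',\ \sigma,\ g'-g,\ \sigma-g,\ \sigma-g'\}.\]
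All eight vectors have $\ell_2<0$, so we are in case (ii) of Lemma \ref{lem: rho}. We find
$s_+=1/5$, attained at $g$, and $s_-=-1/2$, attained at $g'-g$. Thus
\[\rho'(\ell)=\frac{2\ell_2+10\ell_4}{7},\qquad
\rho''(\ell)=\frac{5\ell_2-10\ell_4}{7},\qquad L=7.\]
Modulo $T$, the binomials $f_g$ and $f_{g'-g}$ are $x_2^5$ and $x_2^2x_4$, which have a common
factor. On each of the seven generators of $U$ they are replaced by the coprime monomials
$(w'')^5$ and $(w')^2x_4$.
\end{ex}

\end{document}
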